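\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Pseudo-polynomial prime sequences]{A short proof of normality for pseudo-polynomial prime sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madritsch proved that concatenating the $q$-ary expansions of the values of a pseudo-polynomial at the primes gives a normal number with discrepancy $\OO(1/\log N)$. We give a short proof from textbook tools, in which one elementary derivative test handles all but the leading digits. The bound obtained is uniform in the block length.
\end{abstract}

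\maketitle

\section{Introduction}

Fix an integer $q\geq2$, and let $\omega=0.a_1a_2\ldots$ be the $q$-ary expansion of a number in $[0,1)$. For a block of digits $d_1\cdots d_\ell$ put
\[
\mathcal N(\omega,d_1\cdots d_\ell,N)=\#\{0\leq i<N\colon a_{i+1}\cdots a_{i+\ell}=d_1\cdots d_\ell\},
\]
and define the discrepancy
\[
\mathcal R_{N,\ell}(\omega)=\max_{d_1\cdots d_\ell}\left|\frac{\mathcal N(\omega,d_1\cdots d_\ell,N)}N-q^{-\ell}\right|.
\]
The number $\omega$ is normal in base $q$ if $\mathcal R_{N,\ell}(\omega)\to0$ as $N\to\infty$ for every $\ell$.

Almost all numbers are normal, by a theorem of Borel \cite{Bo}, and the best known examples arise by concatenation. Champernowne \cite{Ch} concatenated the positive integers, and Davenport and Erd\H os \cite{DE} the values of a polynomial. For polynomials with rational coefficients Schiffer \cite{Sc} found the sharp discrepancy bound $\OO(1/\log N)$. Nakai and Shiokawa \cite{NS90} treated \emph{pseudo-polynomials}
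\begin{equation}\label{eq:f}
f(x)=\alpha_0x^{\beta_0}+\alpha_1x^{\beta_1}+\cdots+\alpha_\rho x^{\beta_\rho}.
\end{equation}
Here the $\alpha_i$ are non-zero reals, $\alpha_0>0$, $\beta:=\beta_0>\cdots>\beta_\rho>0$, and at least one $\beta_i$ is not an integer.

Restricting the argument to the primes leads to the number
\[
\tau_q(f)=0.\lfloor f(2)\rfloor_q\lfloor f(3)\rfloor_q\lfloor f(5)\rfloor_q\lfloor f(7)\rfloor_q\ldots,
\]
where $\lfloor\cdot\rfloor_q$ is the string of $q$-ary digits of the integer part. We let the finitely many primes with $f(p)<1$ contribute no digits. Any other convention changes the counts below by $\OO(1)$. Normality was proved by Copeland and Erd\H os \cite{CE} for $f(x)=x$, by Nakai and Shiokawa \cite{NS97} for integer-valued polynomials, and by Madritsch and Tichy \cite{MT13} for $\alpha x^\beta$ with non-integral $\beta>1$. Madritsch \cite{Ma} settled the general case, and our purpose is to give a simpler proof of his theorem.

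\begin{thm}\label{thm:normal}
For $f$ as in \eqref{eq:f}, $N\geq2$ and $\ell\geq1$ we have
\[
\mathcal R_{N,\ell}(\tau_q(f))\ll(\log N)^{-1},
\]
with an implied constant depending only on $f$ and $q$.
\end{thm}

The second main result of \cite{Ma} concerns the sum of digits function $s_q$ and follows at once.

\begin{thm}\label{thm:digits}
For $f$ as in \eqref{eq:f} and $P\geq2$ we have
\[
\sum_{p\leq P}s_q(\lfloor f(p)\rfloor)=\frac{q-1}2\,\pi(P)\log_qP^\beta+\OO_{f,q}(\pi(P)).
\]
\end{thm}

Both theorems rest on bounds for $\sum_{p\leq P}e(tf(p))$, where $e(x)=e^{2\pi ix}$ and the size of $t$ reflects the position of a digit. The difficult case is that of an integral $\beta$, for instance $f(x)=x^{10}+\sqrt x$. The proof in \cite{Ma} then uses three methods. The leading digits are treated by the prime number theorem. The last digits need an estimate from \cite{BKMST} for phases perturbed by a polynomial. For the digits in between, the polynomial part of $f$ is split off on short intervals and a variant of Harman's bound \cite{Ha} for Weyl sums over primes is applied, after a case analysis of rational approximations. The later paper \cite{MT16} also treats these last two ranges by separate methods.

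We replace the second and third methods by one lemma. The point is that the mixed derivative
\[
\partial_x^r\partial_y^rf(xy)=\sum_i\alpha_i\bigl(\beta_i(\beta_i-1)\cdots(\beta_i-r+1)\bigr)^2(xy)^{\beta_i-r}
\]
depends only on the product $xy$. Its size is therefore the same in all the bilinear sums produced by Vaughan's identity. For a suitable $r$, differencing in both variables leaves a phase whose derivative is less than $1/2$ in modulus and not too small. No Diophantine approximation and no estimate for Weyl sums is then needed. The only analytic results we quote are the prime number theorem and the inequalities of Erd\H os--Tur\'an and Kusmin--Landau.

The individual devices are classical. We follow \cite{MT13,Ma} in working position by position and in using the prime number theorem for the leading digits. Lemma~\ref{lem:test} is an instance of the method of Weyl and van der Corput \cite{GK}. A one-variable test, proved in the same way, is given by Bergelson, Kolesnik and Son \cite[Section 2.3]{BKS}, who also apply it to sums over primes. Differencing a bilinear sum in both variables is standard for polynomial phases, see \cite{Ha,MT26}. What we add is the observation that, applied to $f(xy)$ itself, this covers the middle and the last digits together.

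In Section~\ref{sec:prelim} we deduce both theorems from a central estimate for a single digit position, Theorem~\ref{thm:central}. Section~\ref{sec:I} reduces this estimate to exponential sums, Section~\ref{sec:exp} bounds these sums, and Section~\ref{sec:II} concludes the proof.

\section{Preliminaries}\label{sec:prelim}

The letter $p$ is reserved for primes, and implied constants may depend on $f$ and $q$. All assertions are trivial for bounded $N$ and $P$, so we take them large and write $L=\log P$. We use the prime number theorem in the form
\begin{equation}\label{eq:pnt}
\pi(x)=\int_2^x\frac{\mathrm du}{\log u}+\OO_G\left(\frac x{(\log x)^G}\right)\qquad\text{for every }G>0
\end{equation}
(see \cite[Chapter 5]{IK}). We also use that a non-zero finite linear combination of real powers of $x$ is asymptotic to its leading term. In particular it has constant sign for large $x$.

The digits of $f(p)$ from the $j$-th place before the point onwards are those of the fractional part $\{q^{-j}f(p)\}$. We therefore put
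\[
D_j(P)=\sup_I\left|\frac{\#\{p\leq P\colon\{q^{-j}f(p)\}\in I\}}{\pi(P)}-|I|\right|,
\]
where $I$ runs over the subintervals of $[0,1]$. The central estimate is the following.

\begin{thm}\label{thm:central}
For $f$ as in \eqref{eq:f} and all $j\geq1$ we have
\[
D_j(P)\ll\left(\frac{q^j}{P^\beta}\right)^{1/(\beta+1)}+\frac1L.
\]
\end{thm}

The prime $p$ contributes $\ell_p=\log_qp^\beta+\OO(1)$ digits to $\tau_q(f)$. Choose an integer $J=\log_qP^\beta+\OO(1)$ with $J\geq\ell_p$ for all $p\leq P$. Since $\sum_{p\leq P}\log(P/p)=\int_2^P\pi(x)x^{-1}\dd x\ll\pi(P)$, we have
\begin{equation}\label{eq:length}
\sum_{p\leq P}\ell_p=J\pi(P)+\OO(\pi(P)).
\end{equation}
Moreover, Theorem~\ref{thm:central} and a geometric series give
\begin{equation}\label{eq:sumD}
\sum_{j=1}^JD_j(P)\ll1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $a_1a_2\ldots$ be the concatenated string, and let $P$ be the prime that contributes $a_N$. By \eqref{eq:length} we have $N=J\pi(P)+\OO(\pi(P))$, so that $N\asymp P$ and $\pi(P)\ll N/\log N$.

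Put $x_i=0.a_{i+1}a_{i+2}\ldots$ for $0\leq i<N$. If $a_{i+1}$ is the $j$-th digit from the right of $\lfloor f(p)\rfloor$, then $x_i$ and $\{q^{-j}f(p)\}$ share their first $j$ digits, so they differ by at most $q^{-j}$. Distinct $i$ give distinct pairs $(p,j)$. Hence, by \eqref{eq:sumD}, every interval $I\subset[0,1]$ satisfies
\begin{align*}
\#\{0\leq i<N\colon x_i\in I\}&\leq\pi(P)\sum_{j=1}^J\bigl(|I|+2q^{-j}+D_j(P)\bigr)\\
&=|I|N+\OO(N/\log N).
\end{align*}
The complement of $I$ consists of at most two intervals, and the same bound for these gives the matching lower bound. Thus
\begin{equation}\label{eq:interval}
\#\{0\leq i<N\colon x_i\in I\}=|I|N+\OO(N/\log N)
\end{equation}
uniformly in $I$. The case $I=\{1\}$ shows that the $a_i$ are not ultimately all equal to $q-1$, so they are the $q$-ary digits of $\tau_q(f)$. A given block of length $\ell$ therefore starts at $a_{i+1}$ exactly when $x_i$ lies in a certain interval of length $q^{-\ell}$, and the theorem follows from \eqref{eq:interval}.
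\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
The sum in question is the sum of the first $N=\sum_{p\leq P}\ell_p$ digits of $\tau_q(f)$. By Theorem~\ref{thm:normal} with $\ell=1$ it equals $\frac{q-1}2N+\OO(N/\log N)$. Now insert \eqref{eq:length}.
\end{proof}

\begin{rem}
Formula \eqref{eq:interval} says that the sequence $(q^i\tau_q(f))_{i\geq0}$ has discrepancy $\OO(1/\log N)$ modulo one. This is the form of the bound that Schiffer \cite{Sc} obtained for polynomials at the integers.
\end{rem}

\section{Proof of Theorem \ref{thm:central}, Part I}\label{sec:I}

We pass to exponential sums by the Erd\H os--Tur\'an inequality.

\begin{lem}[{\cite[Chapter 2, Theorem 2.5]{KN}}]
For real numbers $y_1,\ldots,y_n$, an interval $I\subset[0,1]$ and $H\geq1$ we have, with an absolute constant,
\[
\bigl|\#\{i\leq n\colon\{y_i\}\in I\}-n|I|\bigr|\ll\frac nH+\sum_{1\leq\nu\leq H}\frac1\nu\left|\sum_{i=1}^ne(\nu y_i)\right|.
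\]
\end{lem}

With $H=L$ this gives
\begin{equation}\label{eq:ET}
D_j(P)\ll\frac1L+\sum_{1\leq\nu\leq L}\frac{|S(\nu q^{-j})|}{\nu\,\pi(P)},
\qquad S(t):=\sum_{p\leq P}e(tf(p)).
\end{equation}
It remains to estimate $S(t)$ for $0<t\leq L$.

\section{Exponential sum estimates}\label{sec:exp}

We fix the constants
\[
A=13\cdot16^{\beta+1},\qquad B=A+3\beta,
\]
and divide the range of $t$ at $L^BP^{-\beta}$. Smaller values of $t$ occur only for the $\OO(\log L)$ most significant digits.

\subsection{Most significant digits}
Here the phase varies so slowly that the sum can be replaced by an integral.

\begin{prop}\label{prop:most}
If $0<t\leq L^BP^{-\beta}$, then
\[
S(t)\ll\frac PL\,(tP^\beta)^{-1/(\beta+1)}+\frac P{L^3}.
\]
\end{prop}

\begin{proof}
The bound is trivial unless $tP^\beta\geq1$. In that case the number $Y=P(tP^\beta)^{-1/(\beta+1)}$ lies in $[PL^{-B},P]$, and the primes up to $Y$ contribute $\OO(Y/L)$. On $[Y,P]$ the function $f'$ is positive and monotone, with
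\[
tf'(x)\gg tY^\beta/P=1/Y\qquad\text{and}\qquad\int_Y^Ptf'(x)\dd x\ll L^B.
\]
Partial summation and \eqref{eq:pnt} with $G=B+3$ therefore give
\[
\sum_{Y<p\leq P}e(tf(p))=\int_Y^P\frac{e(tf(x))}{\log x}\dd x+\OO(PL^{-3}).
\]
The function $1/(tf'(x)\log x)$ is a product of two positive monotone functions of sizes $\OO(Y)$ and $\OO(1/L)$. Its maximum and its total variation are thus $\OO(Y/L)$, and an integration by parts gives the same bound for the integral.
\end{proof}

\subsection{All other digits}
In the remaining range we prove the following.

\begin{prop}\label{prop:other}
If $L^BP^{-\beta}\leq t\leq L$, then $S(t)\ll PL^{-3}$.
\end{prop}

We need three lemmas. The first is Vaughan's identity (cf.\ \cite[Chapter 13]{IK}). As usual, $\Lambda$, $\mu$ and $d$ are the von Mangoldt, M\"obius and divisor functions.

\begin{lem}\label{lem:vaughan}
Let $U\geq1$. There are functions $g_1,g_2$ with $|g_1(m)|\leq\log m$ and $|g_2(n)|\leq d(n)$ such that, for all integers $k>U$,
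\[
\Lambda(k)=\sum_{\substack{mn=k\\m\leq U}}\mu(m)\log n-\sum_{\substack{mn=k\\m\leq U^2}}g_1(m)+\sum_{\substack{mn=k\\m,n>U}}\Lambda(m)g_2(n).
\]
\end{lem}

\begin{proof}
Let the subscripts $\leq$ and $>$ denote restriction to arguments $\leq U$ and $>U$. Since $1*\Lambda=\log$, we have
\[
\Lambda_>=\mu*1*\Lambda_>=\mu_\leq*\log-(\mu_\leq*\Lambda_\leq)*1+\Lambda_>*(\mu_>*1).
\]
Take $g_1=\mu_\leq*\Lambda_\leq$ and $g_2=\mu_>*1$.
\end{proof}

The second is the Kusmin--Landau inequality.

\begin{lem}[{\cite[Theorem 2.1]{GK}}]\label{lem:KL}
Let $\phi$ be real and continuously differentiable on an interval $I$. If $\phi'$ is monotone and $0<\delta\leq|\phi'|\leq\frac12$ on $I$, then $\sum_{n\in I}e(\phi(n))\ll\delta^{-1}$.
\end{lem}

The third is the derivative test that will bound all three sums in Vaughan's identity.

\begin{lem}\label{lem:test}
Let $a\geq0$ and $b\geq1$ be integers, and let $M\geq1$ and $N\geq Z\geq1$. Let $F$ be a smooth real function on $R=[M,2M]\times[N,2N]$ such that $\partial_x^a\partial_y^{b+1}F$ does not change sign and
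\[
|\partial_x^a\partial_y^bF|\asymp\lambda\quad\text{on }R,\qquad\text{where}\quad\frac Z{M^aN^b}\leq\lambda\leq\frac1Z.
\]
Let $\xi_m,\eta_n$ be complex numbers of modulus at most $1$, and let $I_m\subset[N,2N]$ be intervals. Suppose that either $a=0$ and all $\eta_n=1$, or $a\geq1$ and $M\geq Z$. Then
\[
\sum_{M\leq m<2M}\ \sum_{n\in I_m}\xi_m\eta_n\,e(F(m,n))\ll MNZ^{-c},\qquad c=4^{-a-b}.
\]
The implied constant depends only on $a$, $b$ and the constants in $\asymp$.
\end{lem}

\begin{proof}
Put $s=a+b$ and $Q=Z^{1/(s+1)}$. We may assume that $Q$ is large, as the bound is otherwise trivial. Every $\eta_n$ is the mean of two numbers of modulus $1$, so by linearity we may also assume $|\eta_n|=1$. Let $z(m,n)$ be the summand, extended by zero to $\Z^2$.

For a function $w$ on $\Z^2$ that is bounded by $1$ and supported in $R$, write
\[
\sigma(w)=\frac1{MN}\Bigl|\sum_{m,n}w(m,n)\Bigr|,\qquad
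\Delta_{h,k}w(m,n)=w(m+h,n+k)\overline{w(m,n)}.
\]
Then $\Delta_{h,k}w$ is a function of the same kind. Let $Q\leq H\leq M$. We have
\[
\lfloor H\rfloor\sum_{m,n}w(m,n)=\sum_{m,n}\ \sum_{1\leq h\leq H}w(m+h,n),
\]
and only $\OO(MN)$ pairs $(m,n)$ contribute on the right. Applying Cauchy's inequality and expanding the square, we obtain van der Corput's inequality in the form
\begin{equation}\label{eq:vdC}
\sigma(w)^2\ll\frac1H\sum_{0\leq h\leq H}\sigma(\Delta_{h,0}w)\ll\frac1Q+\max_{H/Q\leq h\leq H}\sigma(\Delta_{h,0}w).
\end{equation}
In the last step the terms with $h<H/Q$ were estimated trivially. The same inequality holds in the second variable, with any $K\in[Q,N]$ in place of $H$.

Since $\lambda Q^{s-1}\leq1/Q$, by continuity we can choose real numbers $H\in[Q,M]$ and $K\in[Q,N]$ such that
\[
\lambda H^aK^{b-1}=\min(1/Q,\ \lambda M^aN^{b-1}).
\]
(If $a=0$, no $H$ is needed.) Both $N$ and $\lambda M^aN^b$ are at least $Z=Q^{s+1}$, so
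\begin{equation}\label{eq:HK}
Q^s/N\leq\lambda H^aK^{b-1}\leq1/Q.
\end{equation}
Now apply \eqref{eq:vdC} $a$ times in the first variable and $b-1$ times in the second. This gives integers $h_i\in[H/Q,H]$ and $k_i\in[K/Q,K]$ with
\begin{equation}\label{eq:iterate}
\sigma(z)^{2^{s-1}}\ll\frac1Q+\sigma(z^*),\qquad
z^*=\Delta_{0,k_{b-1}}\cdots\Delta_{0,k_1}\Delta_{h_a,0}\cdots\Delta_{h_1,0}z.
\end{equation}

The factors $\eta_n$ do not appear in $z^*$: either they all equal $1$, or they cancel under $\Delta_{h_1,0}$. Fix $m$. Then $z^*(m,n)$ vanishes for $n$ outside an intersection of translates of the intervals $I_{m'}$, which is a possibly empty interval. On this interval it equals $e(\phi_m(n))$ times a factor of modulus at most $1$ that is independent of $n$. Here $\phi_m$ is the iterated difference of $F$, that is,
\[
\phi_m(y)=\int(\partial_x^a\partial_y^{b-1}F)(m+u_1+\cdots+u_a,\ y+v_1+\cdots+v_{b-1})\dd u\dd v,
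\]
where $0\leq u_i\leq h_i$ and $0\leq v_i\leq k_i$. (For $s=1$ this means $\phi_m(y)=F(m,y)$.) The derivative $\partial_x^a\partial_y^bF$ does not vanish and so has constant sign. Differentiating under the integral, we see that $\phi_m'$ is monotone and that
\[
|\phi_m'|\asymp\lambda\,h_1\cdots h_a\,k_1\cdots k_{b-1}.
\]
By \eqref{eq:HK} it follows that $Q/N\ll|\phi_m'|\ll1/Q$. As $Q$ is large, Lemma~\ref{lem:KL} gives $\sum_nz^*(m,n)\ll N/Q$. Hence $\sigma(z^*)\ll1/Q$, and \eqref{eq:iterate} proves the lemma, because $(s+1)2^{s-1}\leq4^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:other}]
It suffices to show that
\begin{equation}\label{eq:goal}
\Sigma:=\sum_{X<k\leq X'}\Lambda(k)e(tf(k))\ll XL^{-3}
\end{equation}
whenever $PL^{-3}\leq X<X'\leq2X\leq P$. Indeed, the higher prime powers contribute $\OO(\sqrt X)$ to $\Sigma$, and partial summation removes the weight $\log p$. We then sum over $X=P/2,P/4,\ldots$ and estimate the remaining primes, which are below $2PL^{-3}$, trivially.

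Put $Z=L^A$. The lower bounds for $t$ and $X$ give $tX^\beta\geq Z$.

\smallskip
\emph{Step 1: the choice of the derivative.}
Let $\theta$ be the largest non-integral exponent of $f$. If $tX^\theta\geq Z$, put $r=\lfloor\beta\rfloor+1$ and $\gamma=\theta$. Otherwise $\theta\neq\beta$, so $\beta$ is an integer, and we put $r=\gamma=\beta$. In both cases
\begin{equation}\label{eq:size}
tX^\gamma\geq Z\qquad\text{and}\qquad tX^{\gamma-r}\leq X^{-\varepsilon}
\end{equation}
for some $\varepsilon=\varepsilon(f)>0$. The second inequality follows from $t\leq L$ and $\theta<r$ in the first case, and from $t<ZX^{-\theta}$ in the second.

Let $F(x,y)=tf(xy)$, and write $(u)_b=u(u-1)\cdots(u-b+1)$, with $(u)_0=1$. Then
\begin{equation}\label{eq:derivative}
\partial_x^a\partial_y^bF(x,y)=\frac t{x^ay^b}\sum_i\alpha_i(\beta_i)_a(\beta_i)_b\,(xy)^{\beta_i}.
\end{equation}
The factor $(\beta_i)_r$ vanishes exactly when $\beta_i$ is an integer less than $r$. So in both cases $\gamma$ is the largest exponent for which it does not vanish.

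Now let $a\in\{0,r\}$, and consider a rectangle $[M,2M]\times[N,2N]$ with $M,N\geq1$ and $MN\asymp X$. On it $xy\asymp X$ is large, so \eqref{eq:derivative} shows that $\partial_x^a\partial_y^{r+1}F$ does not change sign and that
\[
|\partial_x^a\partial_y^rF|\asymp\lambda:=tX^\gamma M^{-a}N^{-r}.
\]
By \eqref{eq:size} we have $\lambda M^aN^r\geq Z$ and $\lambda\ll M^{r-a}X^{-\varepsilon}$. Since $Z$ is only a power of $L$, we get $\lambda\leq1/Z$ if $a=r$ or if $M\leq4Z^2$. In the latter case we also have $N\geq Z$. We apply Lemma~\ref{lem:test} with $b=r$, noting that $c\geq16^{-\beta-1}$ and hence $Z^{-c}\leq L^{-13}$. With $\xi_m$, $\eta_n$ and $I_m$ as in that lemma, we obtain
\begin{equation}\label{eq:box}
\sum_{M\leq m<2M}\ \sum_{n\in I_m}\xi_m\eta_n\,e(tf(mn))\ll XL^{-13}
\end{equation}
in each of the following situations:
\begin{itemize}
\item[(I)] $M\leq4Z^2$ and all $\eta_n=1$ (take $a=0$);
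\item[(II)] $M\geq Z$ and $N\geq Z$ (take $a=r$).
\end{itemize}

\smallskip
\emph{Step 2: Vaughan's identity.}
Lemma~\ref{lem:vaughan} with $U=2Z$ gives $\Sigma=\Sigma_1-\Sigma_2+\Sigma_3$, where each $\Sigma_i$ is a sum over pairs with $X<mn\leq X'$. We divide these pairs into boxes $[M,2M)\times[N,2N)$, with $M$ and $N$ powers of $2$. Only $\OO(L)$ boxes occur, and they all have $MN\asymp X$. For fixed $m$, the condition $X<mn\leq X'$ confines $n$ to an interval.

The boxes of $\Sigma_1$ and $\Sigma_2$ have $M\leq4Z^2$. Since $|g_1(m)|\leq L$, case (I) of \eqref{eq:box} gives $\Sigma_2\ll XL^{-11}$. The same bound holds for $\Sigma_1$: we write $\log n=\int_1^P\mathbf 1_{n>y}\,y^{-1}\dd y$, and the condition $n>y$ only shortens the intervals.

In $\Sigma_3$ the terms with $d(n)>L^8$ contribute
\[
\ll L\sum_{n\leq P}\frac Xn\cdot\frac{d(n)^2}{L^8}\ll XL^{-3},
\]
by the elementary bound $\sum_{n\leq P}d(n)^2/n\ll L^4$. For the other terms we take
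\[
\xi_m=L^{-1}\Lambda(m)\mathbf 1_{m>U},\qquad\eta_n=L^{-8}g_2(n)\mathbf 1_{n>U,\ d(n)\leq L^8}.
\]
As $m,n>2Z$, the boxes fall under case (II), and together they contribute $\ll L\cdot L^9\cdot XL^{-13}=XL^{-3}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:central}, Part II}\label{sec:II}

Propositions \ref{prop:most} and \ref{prop:other} together show that
\[
\frac{|S(t)|}{\pi(P)}\ll(tP^\beta)^{-1/(\beta+1)}+L^{-2}\qquad(0<t\leq L).
\]
Inserting this in \eqref{eq:ET}, we find
\[
D_j(P)\ll\frac1L+\left(\frac{q^j}{P^\beta}\right)^{1/(\beta+1)}\sum_{\nu\geq1}\nu^{-1-1/(\beta+1)}+\frac{\log L}{L^2}.
\]
The series converges. This proves Theorem~\ref{thm:central}, and with it Theorems \ref{thm:normal} and~\ref{thm:digits}.\qed

\end{document}
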